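\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sca}[1]{[\![#1]\!]}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\sw}{\mathsf w}
\newcommand{\sE}{\mathsf E}
\newcommand{\sa}{\mathsf a}

\begin{document}
\title{\bf A radiative normal form and soliton lifetimes at Hamiltonian-Hopf
bifurcations in generalized nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A normal form is established for Hamiltonian-Hopf bifurcations of solitary waves
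in one-dimensional generalized nonlinear Schr\"odinger equations. The first
harmonic of the Hopf frequency to enter the continuous spectrum may have any
order $N\ge2$, and it contributes one non-Hamiltonian term of degree $2N-1$.
Under standard spectral assumptions, the normal form is proved to govern every
finite-energy solution for as long as it stays in a fixed neighborhood of the
soliton. Its leading part is the equation derived formally by Yang. When the
radiation coefficient is nonzero, the solitons at the bifurcation point and on
both sides of it are unstable, and no other recurrent motion exists near them.
For a large class of oscillations of amplitude $\epsilon$, the lifetime is shown
to be asymptotic to a constant times $\epsilon^{-(2N-3)}$, and the constant is
determined. Equations satisfying all the assumptions are constructed for
every $N$.
\end{abstract}

\section{Introduction}

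A solitary wave of a conservative system can lose its stability when two
internal modes of opposite Krein signature collide. At this Hamiltonian-Hopf
bifurcation the linearized operator has a Jordan block. In finite dimensions the
nearby dynamics is described by a classical integrable normal form \cite{vdM}. A
wave equation on the line differs in one essential way: some harmonic of the Hopf
frequency lies in the continuous spectrum, so that the oscillation radiates. We
denote by $N$ the order of the first such harmonic.

For the nonlinear Schr\"odinger (NLS) equation with a potential, Goodman
\cite{G1,G2} studied this bifurcation through a three-mode truncation. Yang
\cite{Y} treated solitons of arbitrary power by a formal two-scale expansion. He
found that an oscillation of amplitude $\epsilon\cB$ obeys
\begin{equation}\label{e:Yang}
\cB_{TT}-\widehat\beta\,\cB+\widehat\gamma\,|\cB|^2\cB=0,\qquad T=\epsilon t .
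\end{equation}
The coefficient $\widehat\gamma$ is complex for $N=2$, which leads to collapse.
For $N\ge3$ it is real, and (\ref{e:Yang}) does not see the radiation. Yang
expected the soliton to break up in that case too, after a much longer time, and
he asked whether chaotic motion occurs beyond the time scale $\epsilon^{-1}$. We
know of no error estimate for (\ref{e:Yang}). For the pitchfork bifurcation, a
similar equation was justified on long finite intervals by Pelinovsky and Phan
\cite{PP}.

Radiation from internal modes is governed by the nonlinear Fermi golden rule
\cite{Si,BP,SW,GS}. Cuccagna \cite{C} and Cuccagna and Maeda \cite{CM1} proved,
in dimensions three and two, that it destabilizes solitons with a mode of
negative Krein signature. Their theorems require semisimple eigenvalues, which
excludes the bifurcation point, and they give no lifetime. Kevrekidis, Pelinovsky
and Saxena \cite{KPS} obtained the growth of one such mode by formal asymptotics
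and numerics. On the line a cubic nonlinearity is of long range, which is a
serious obstacle to dispersive methods \cite{Ge}. Virial methods overcome it
\cite{KMM,M,CM3}. They bound the internal mode and the radiation in
time-integrated norms, but the bounds in these works do not identify the
radiation to leading order, as an amplitude equation requires.

In this paper we derive a normal form that contains the radiation for every
$N\ge2$. We prove that it holds for all small $H^1$ perturbations, with no
restriction on time other than that the solution remain near the soliton
(Theorem \ref{t:nf}). If the radiation coefficient is nonzero, then all solitons
near the bifurcation point are unstable, and a solution which stays near them
converges locally to one of them (Theorem \ref{t:inst}). This confirms Yang's
expectation and rules out sustained chaos. We also justify (\ref{e:Yang}), and
show for $N=2$ that its collapse time gives the true lifetime of the soliton
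(Theorem \ref{t:two}). For $N\ge3$ and $\widehat\gamma>0$, where all solutions of
(\ref{e:Yang}) are bounded, we find the dynamics on the time scale
$\epsilon^{-(2N-3)}$, the exact asymptotic lifetime, and a universal law of
growth (Theorem \ref{t:high}).

The reduction follows the refined-profile method of Cuccagna and Maeda
\cite{CM2}. The pairing of a virial identity with a linear smoothing bound is
also theirs \cite{CM3}, and the cubic term is handled by an inequality of
Kowalczyk, Martel and Mu\~noz \cite{KMM}. The new step is a combination of energy,
power and virial which measures the failure of the Sommerfeld condition, and so
remains finite when a non-decaying outgoing wave is subtracted from the solution.
It is a nonlinear, time-dependent relative of the multiplier identities used for
the Helmholtz equation \cite{PV}.

\section{Analytical conditions at the bifurcation point}\label{s:cond}

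We study the equation
\begin{equation}\label{e:NLS}
iU_t+U_{xx}+F(|U|^2,x)U=0,\qquad x\in\mathbb R .
\end{equation}
Here $F(s,x)$ is real and smooth. We suppose that, for some smooth $f$ with
$f(0)=0$ and some $c>0$, the difference $F(s,x)-f(s)$ and all its derivatives are
$O(e^{-c|x|})$, locally uniformly in $s$. The equation in \cite{Y} has
$F=-V(x)\pm s$.

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product, conjugate-linear in the
first argument, and $\|\cdot\|$ its norm. Put $(v,v')=\Re\langle v,v'\rangle$ and
$\Omega(v,v')=\Im\langle v,v'\rangle$. Eq.~(\ref{e:NLS}) is locally well posed in
$H^1$ and conserves
\[
H(U)=\frac12\int\big(|U_x|^2-\tilde F(|U|^2,x)\big)dx,\qquad P(U)=\frac12\|U\|^2 ,
\]
where $\tilde F$, and later $\tilde f$, is the primitive in $s$ vanishing at
$s=0$. The equation reads $U_t=\mathcal V(U):=-iH'(U)$, and is Hamiltonian for
the symplectic form $\Omega$.

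Let $e^{i\mu_0t}u_0(x)$ be a soliton, with $u_0$ real and $\mu_0>0$, and set
$p_0=P(u_0)$. The linearized equation is $v_t=-i\cH v$, where
\[
\cH v=-v_{xx}+(\mu_0+a)v+b\bar v,\qquad
b=-F_s(u_0^2,x)u_0^2,\qquad a=b-F(u_0^2,x).
\]
For the column $(v,\bar v)^T$ the generator is $iL$, with
\[
L=\begin{bmatrix}\partial_{xx}-\mu_0-a&-b\\ b&-(\partial_{xx}-\mu_0-a)\end{bmatrix}.
\]
The operator $\sigma_3L$ is self-adjoint, where $\sigma_3=\mathrm{diag}(1,-1)$.
For a column $y$ we write $\sca y=y_1+\bar y_2$. Then $-i\cH\sca y=\sca{iLy}$ and
\begin{equation}\label{e:Om}
\Omega(\sca y,\sca{y'})=\Im\langle y,\sigma_3y'\rangle
+\Im\int(\bar y_1\bar y_2'-\bar y_2\bar y_1')\,dx .
\end{equation}

The following assumptions are in force throughout.
\begin{enumerate}
\item[(A1)] The operator $L_+=-\partial_{xx}+\mu_0+a+b$ is invertible, so that
$u_0$ lies on a smooth branch of solitons $u_\mu$, and $dP(u_\mu)/d\mu\ne0$ at
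$\mu_0$.
\item[(A2)] $L$ has an eigenvalue $\omega>0$ of geometric multiplicity one and
algebraic multiplicity two, and $(N-1)\omega<\mu_0<N\omega$ for an integer
$N\ge2$.
\item[(A3)] $L$ has no eigenvalues besides $0$ and $\pm\omega$, and
$(L\mp\mu_0)h=0$ has no nonzero bounded solution.
\end{enumerate}
Condition (A1) and the Jordan block are as in \cite{Y}. Condition (A3) is the
usual spectral hypothesis in long-time analysis. The formal calculation in
\cite{Y} needs only that $2\omega$ is not an eigenvalue.

By (A2) there are real $\psi,\phi$ with $L\psi=\omega\psi$ and
$(L-\omega)\phi=\psi$. The Fredholm alternative gives
$\langle\psi,\sigma_3\psi\rangle=0$ and
$\varkappa:=\langle\psi,\sigma_3\phi\rangle\ne0$. After adding a multiple of
$\psi$ to $\phi$ we also have $\langle\phi,\sigma_3\phi\rangle=0$. For
$z=(B,D)\in\mathbb C^2$ put $W_1(z)=\sca{B\psi-iD\phi}$. Then
\begin{equation}\label{e:lin}
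-i\cH W_1(B,D)=W_1(i\omega B+D,\,i\omega D),\qquad
\Omega(W_1(z),W_1(z'))=\varkappa\Re(\bar DB'-\bar BD').
\end{equation}

Let $X_d$ be the real span of $iu_0$, $\partial_\mu u_\mu|_{\mu_0}$ and the range
of $W_1$. This six-dimensional space is symplectic. Let $X_c$ be its
$\Omega$-orthogonal complement. In column form $X_c$ is given by $\Pi h=0$, where
$\Pi h\in\mathbb C^6$ lists the products of $\sigma_3h$ with a basis of
generalized eigenfunctions of $L$. We have
\begin{equation}\label{e:coerc}
(\cH v,v)\ge c\|v\|_{H^1}^2\qquad(v\in X_c).
\end{equation}
Indeed, on $X_c$ this form is nondegenerate, because
$\ker\cH=\mathbb R\,iu_0\subset X_d$. It is a compact perturbation of a positive
form, and the linearized flow preserves it. By Pontryagin's theorem \cite{Po}, a
self-adjoint operator for an indefinite product of finite negative index $n$ has
an $n$-dimensional invariant subspace. If $n$ were positive, $L$ would thus have
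an eigenfunction with $\Pi h=0$, contrary to (A3).

We now define the radiation coefficient. Call a function \emph{localized} if it
decays exponentially with all its derivatives. Since $a$ and $b$ are localized,
the solutions of $(L-\tau)h=0$ have the same asymptotic forms at $\pm\infty$ as
for $a=b=0$. Let $k=\sqrt{N\omega-\mu_0}$. Call a column $\Phi$ \emph{outgoing},
with amplitudes $R_\pm$, if $\Phi-(0,R_\pm e^{-ik|x|})^T$ and its derivatives
decay exponentially as $x\to\pm\infty$. If $\Phi$ is outgoing and
$(L-N\omega)\Phi=-G$, integration by parts gives
\begin{equation}\label{e:flux}
\Im\langle G,\sigma_3\Phi\rangle=-k\big(|R_+|^2+|R_-|^2\big).
\end{equation}
The homogeneous solutions that are outgoing at a given end form a two-dimensional
space. By (\ref{e:flux}) and (A3) these two spaces meet only in zero. Hence there
is exactly one outgoing solution for each localized $G$.

Insert the formal series $\mathbf U=(u_0,u_0)^T+B\psi+\sum_{n\ge2}B^n\Psi_n$ into
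\begin{equation}\label{e:harm}
\sigma_3\big(\partial_{xx}-\mu_0+F(\mathbf U_1\mathbf U_2,x)\big)\mathbf U
=\omega B\,\partial_B\mathbf U .
\end{equation}
At order $n$ we get $(L-n\omega)\Psi_n=-G_n$, where $G_n$ is determined by the
lower orders. For $2\le n<N$ there is a unique localized solution. For $n=N$ take
the outgoing solution, with amplitudes $R_\pm$, and set
\begin{equation}\label{e:Gamma}
\Gamma=\frac{Nk}{\varkappa}\big(|R_+|^2+|R_-|^2\big).
\end{equation}
The Fermi golden rule condition is $\Gamma\ne0$. It is not used before
Sec.~\ref{s:dyn}.

Finally, fix $\alpha>0$ so small that all the localized functions below are
$O(e^{-3\alpha|x|})$, and put
\[
|v|_-=\|e^{-\alpha|x|}v\|,\qquad
\|v\|_\pm=\|e^{\pm\alpha|x|}v\|+\|e^{\pm\alpha|x|}v_x\|,\qquad
\cU_\delta=\{U:\ \inf_\theta\|U-e^{i\theta}u_0\|_{H^1}<\delta\}.
\]
The constants in $\lesssim$, $O(\cdot)$ and $C$ do not depend on the solution or
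on time. Dependence on auxiliary parameters is shown by subscripts.

\section{A normal form with radiation of any order}\label{s:nf}

We first build a six-dimensional manifold which is invariant up to order $N$. We
then normalize the flow on it, and finally add the effect of the radiation.

\subsection{An almost invariant manifold}

For $\mu$ near $\mu_0$, Riesz projections continue $X_d$, $X_c$ and $W_1$
smoothly to $X_d(\mu)$, $X_c(\mu)$ and $W_1(\mu,z)$. We have
$-i\cH_\mu W_1(\mu,z)=W_1(\mu,\Lambda_\mu z)$ for a real-linear map $\Lambda_\mu$.
We seek $W=u_\mu+W_1+\dots+W_N$, with $W_j$ a homogeneous polynomial of degree
$j$ in $(z,\bar z)$ with localized coefficients, and a polynomial vector field
$(y^\theta,y^\mu,y^z)=(\mu,0,\Lambda_\mu z)+O(|z|^2)$, that make the residual
\[
\mathcal V(W)-iy^\theta W-y^\mu\partial_\mu W-\partial_zW[y^z]
\]
small. For $W=u_\mu+W_1$ the residual is $O(|z|^2)$.

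Suppose it is $O(|z|^j)$, where $2\le j\le N$. The $X_d(\mu)$ component of its
term of degree $j$ is removed by the choice of the vector field at that degree.
Adding $W_j$ with values in $X_c(\mu)$ changes the other component by
\begin{equation}\label{e:hom}
-i\cH_\mu W_j-\partial_zW_j[\Lambda_\mu z].
\end{equation}
Define the \emph{charge} of a monomial as its degree in $(B,D)$ minus its degree
in $(\bar B,\bar D)$. At $\mu=\mu_0$, and in column form, the operator
(\ref{e:hom}) acts on polynomials of charge $n$ as
\[
i(L-n\omega)-(D\partial_B+\bar D\partial_{\bar B}).
\]
The second part is nilpotent and commutes with the first. For $|n|<N$ the first
part is invertible on $\ker\Pi$. It is also invertible in Sobolev spaces with a
small exponential weight, since conjugation by such a weight is a small
perturbation. For $j<N$, therefore, (\ref{e:hom}) is invertible at $\mu_0$ and
hence near $\mu_0$, and we remove the whole term of degree $j$. For $j=N$ we take
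$W_N$ independent of $\mu$, and remove at $\mu=\mu_0$ all charges other than
$\pm N$.

The functions $\Xi=e^{i\theta}W$ form a symplectic manifold $\mathcal M$ near the
orbit of $u_0$. In coordinates $q^j$ on $\mathcal M$, with summation over $j$,
write
\begin{equation}\label{e:split}
\mathcal V(\Xi)=X^j\partial_j\Xi+e^{i\theta}R,\qquad
\Omega(e^{i\theta}R,\partial_l\Xi)=0\quad\text{for all }l .
\end{equation}
Then $X$ is the Hamiltonian vector field of $H|_{\mathcal M}$, and it conserves
$P$. The remainder $R$ is a smooth projection of the residual. So it is
$O(|z|^N)$ for all $\mu$, and at $\mu_0$ its term of degree $N$ lies in $X_c$ and
has only the charges $\pm N$.

\subsection{Coordinates on the manifold}

Since $P(W)=P(u_\mu)+O(|z|^2)$, (A1) lets us replace $\mu$ by $p=P(W)$. For fixed
$p$, the quotient by the phase is a Hamiltonian system in $z$ with an equilibrium
at $z=0$. By Darboux's theorem with a parameter, we may take its symplectic form
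to be the constant form in (\ref{e:lin}). The quadratic part of the Hamiltonian
at $p_0$ is then $-\varkappa K_2$, where
\[
K_2=\omega w+\tfrac12|D|^2,\qquad w=\Im(\bar BD).
\]

We use the following classical fact \cite{vdM}. Every real homogeneous polynomial
on $\mathbb C^2$ of degree $j\ge2$ is the sum of a polynomial in $(w,|B|^2)$ and
the Poisson bracket of $K_2$ with a polynomial of degree $j$. Apply it with the
implicit function theorem for $j=2$, and with successive Lie transforms for
$3\le j\le2N$. This gives canonical coordinates, smooth in $p$, in which
$H(W)=H(W(p,0))-\varkappa K+O(|z|^{2N+1})$, with
\begin{equation}\label{e:K}
\begin{split}
K&=\omega w+\tfrac12|D|^2+Q(p,w,|B|^2),\\
Q&=\omega_1(p)w-\tfrac12\beta(p)|B|^2+\tfrac14\gamma|B|^4
+O\big(|p-p_0||B|^4+|w||B|^2+w^2+|B|^6\big).
\end{split}
\end{equation}
Here $Q$ is a real polynomial in its last two arguments, and
$\omega_1(p_0)=\beta(p_0)=0$. Thus $X^p=0$, and up to $O(|z|^{2N})$ we have
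$X^B=2\partial_{\bar D}K$ and $X^D=-2\partial_{\bar B}K$. We also add to $\theta$
a polynomial which is $O(|z|^2)$, so that $X^\theta$ at $p_0$ has only terms of
charge zero up to degree $N$. This is possible because differentiation along the
linear flow is invertible on every nonzero charge.

All these changes preserve $\{z=0\}$ and are tangent to the identity at
$(p_0,0)$. Hence the structure of $R$ is unchanged. There is a localized $G$ with
$\Pi G=0$ such that, in the norm $\|\cdot\|_+$,
\begin{equation}\label{e:R}
R=R^0+O(e_0),\qquad R^0=\sca{iB^NG},\qquad
e_0=|z|^{N-1}\big(|D|+|z|^2+|p-p_0||z|\big).
\end{equation}
The first derivatives of $R$ are $O(|z|^{N-1})$, and those of $R-R^0$ in the $B$
directions are $O(e_0/|z|)$.

Let $\Phi$ be the outgoing solution of $(L-N\omega)\Phi=-G$. Its amplitudes are
the ones in (\ref{e:Gamma}). To see this, take the Taylor series of
(\ref{e:split}) at $p_0$ in column form, and set $\bar B=D=\bar D=0$. Up to
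degree $N$, the result is (\ref{e:harm}) with $B^NG$ added to the right side. So
the coefficient of $B^n$ in $(W,\bar W)^T$ is $\Psi_n$ for $2\le n<N$, and for
$n=N$ it is $\Psi_N-\Phi$. The latter is therefore localized.

\subsection{The modulation equations}

By the implicit function theorem, each $U\in\cU_\delta$ with $\delta$ small can
be written as
\begin{equation}\label{e:dec}
U=e^{i\theta}\big(W(p,z)+\eta\big),\qquad |z|+|p-p_0|+\|\eta\|_{H^1}\lesssim\delta,
\end{equation}
where $\xi=e^{i\theta}\eta$ is $\Omega$-orthogonal to the tangent space of
$\mathcal M$. The coordinates $q=(\theta,p,z)$ are smooth functions of $U$. We
measure the deviation of $\eta$ from the outgoing wave by
\begin{equation}\label{e:g}
g=\eta-\sca{B^N\Phi},\qquad e=\|g\|_-+e_0 .
\end{equation}
Note that $|z|^N+\|\eta\|_-\lesssim|B|^N+e$ and $|z|^{N+1}\le e$.

For a solution of (\ref{e:NLS}) put $\lambda=\dot q-X$. Then
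\begin{equation}\label{e:xi}
\xi_t=-\lambda^j\partial_j\Xi+e^{i\theta}R+\mathcal V'(\Xi)\xi+O(|\xi|^2),
\end{equation}
where the last bound is pointwise in $x$. Differentiate
$\Omega(\xi,\partial_l\Xi)=0$ in time. Use
$\Omega(\mathcal V'\xi,\partial_l\Xi)=-\Omega(\xi,\mathcal V'\partial_l\Xi)$, and
compute $\mathcal V'\partial_l\Xi$ by differentiating (\ref{e:split}). The terms
containing $X$ cancel, leaving
\begin{equation}\label{e:mod}
\lambda^j\big[\Omega(\partial_j\Xi,\partial_l\Xi)-\Omega(\xi,\partial_j\partial_l\Xi)\big]
=\Omega\big(\partial_l(e^{i\theta}R),\xi\big)+O(\|\eta\|_-^2).
\end{equation}
It follows that
\begin{equation}\label{e:lam}
|\lambda|\lesssim|z|^{N-1}\|\eta\|_-+\|\eta\|_-^2\lesssim|z|^{2N-1}+|z|^{N-1}e+e^2 .
\end{equation}
Since $\Omega(\partial_j\Xi,i\Xi)=\partial_jp$, the equation for the $\theta$
direction gives the better bound $|\dot p|\lesssim|z|^{2N}+\|\eta\|_-^2$.

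Next take the direction $z'=(B',0)$ in (\ref{e:mod}). By (\ref{e:Om}),
(\ref{e:lin}), (\ref{e:R}) and (\ref{e:lam}), up to an error
$O(|z|^{N-1}e+e^2)|B'|$ we have
\[
\varkappa\Re(\bar B'\lambda^D)=\Omega\big(\sca{iNB^{N-1}B'G},\sca{B^N\Phi}\big)
=\varkappa\Re\Big[\bar B'\big(-\gamma_N|B|^{2N-2}B+c_N\bar B^{2N-1}\big)\Big].
\]
Here $c_N$ is a constant and $\gamma_N=N\langle G,\sigma_3\Phi\rangle/\varkappa$.
By (\ref{e:flux}), $\Im\gamma_N=-\Gamma$.

We absorb $\Re\gamma_N|B|^{2N}/(2N)$ into $Q$. For $N=2$ this changes $\gamma$,
and from now on $\gamma$ denotes the new value. The term $c_N\bar B^{2N-1}$ is
removed by taking $D+c_N\bar B^{2N-1}/(2iN\omega)$ as the new variable $D$. This
adds $O(|z|^{2N-1})$ to $\dot B$ and $O(|z|^{N-1}e+e^2)$ to $\dot D$. It preserves
(\ref{e:R}) and changes $e$ by a bounded factor. We arrive at the normal form
\begin{equation}\label{e:NF}
\dot B=2\partial_{\bar D}K+r_1,\qquad
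\dot D=-2\partial_{\bar B}K+i\Gamma|B|^{2N-2}B+r_2,
\end{equation}
where
\begin{equation}\label{e:rem}
|r_1|\lesssim|z|^{2N-1}+|z|^{N-1}e+e^2,\qquad
|r_2|\lesssim|z|^{N-1}e+e^2,\qquad |\dot p|\lesssim|B|^{2N}+e^2 .
\end{equation}

The radiative term dominates $r_2$ when $e\ll|B|^N$. Our main estimate says that
this is so in the mean, over time intervals of any length. Put
\[
Y(t)=\int_0^t|B|^{2N}dt',\qquad m(t)=\|\eta(t)\|_{H^1}+|z(t)|^N,\qquad m_0=m(0).
\]

\begin{theorem}\label{t:nf}
Assume (A1)--(A3). For every $\rho\in(0,1)$ there are $\delta>0$ and $C_\rho$
with the following property. Let $t_1>0$ be arbitrary, and let $U$ be an $H^1$
solution of (\ref{e:NLS}) that stays in $\cU_\delta$ on $[0,t_1]$. Then
(\ref{e:NF})--(\ref{e:rem}) hold on this interval, and
\begin{equation}\label{e:main}
\int_0^{t_1}e^2\,dt\le\rho\,Y(t_1)+C_\rho m_0^2,\qquad
m(t_1)^2\lesssim Y(t_1)+m_0^2 .
\end{equation}
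\end{theorem}

It remains to prove (\ref{e:main}).

\section{Validity of the normal form}\label{s:proof}

By persistence of regularity and continuous dependence in $H^1$, we may assume
that $U(t)\in H^3$. For a large parameter $A$ let
\[
\zeta=e^{-|x|/A},\qquad \chi=(1-\zeta^2)\sgn x,\qquad
Z=\|(\zeta g)_x\|+|g|_-+|z|^N,\qquad e_1=|z|^{N-1}|D|+\delta Z .
\]
The inequality $|\zeta v(x)-\zeta v(x')|\le|x-x'|^{1/2}\|(\zeta v)_x\|$ gives
\begin{equation}\label{e:wt}
|v(0)|+\|v\|_-\lesssim\|(\zeta v)_x\|+|v|_-,\qquad
\big\|\zeta^2(|v|+|v_x|)\big\|_{L^1\cap L^2}\le C_A\big(\|(\zeta v)_x\|+|v|_-\big).
\end{equation}
In particular $\|g\|_-+\|\eta\|_-\lesssim Z$. Also $\|(\zeta\eta)_x\|\le C_AZ$.

Write $f$ for $f(|\eta|^2)$, and set $\nu=\dot\theta-\mu_0=O(\delta)$. By the mean
value theorem, the function
\[
F(|W+\eta|^2,x)(W+\eta)-F(|W|^2,x)W+a\eta+b\bar\eta-f\eta
\]
and its $x$-derivative are $O\big(\delta e^{-3\alpha|x|}(|\eta|+|\eta_x|)\big)$.
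Together with (\ref{e:R}) and (\ref{e:lam}), this yields
\begin{align}
\eta_t&=-i\cH\eta+i(f-\nu)\eta+R^0+r,\label{e:eta}\\
g_t&=-i\cH g+i(f-\nu)\eta+r-\sca{c_B\Phi},\qquad
c_B=\Big(\frac d{dt}-iN\omega\Big)B^N,\label{e:gt}
\end{align}
where $\|r\|_++|c_B|\lesssim e_0+\delta\|\eta\|_-\lesssim e_1$.

\subsection{Two stationary estimates}

\begin{lemma}\label{l:stat}
Let $h\in H^2_{\rm loc}$ be a column with $h$ and $h'$ bounded, and let
$\tau\in\mathbb R$.

(a) For each $\varepsilon>0$ there is $C_\varepsilon$, independent of $h$ and
$\tau$, such that for $A\ge C_\varepsilon$
\[
|h|_-\le\varepsilon\|(\zeta h)'\|+C_\varepsilon\big(\|\zeta^2(L-\tau)h\|+|\Pi h|\big).
\]

(b) If $\tau\ge0$ and $A$ is large, then
\[
\Big|\Im\int b\,\bar h_1h_2\,dx\Big|\le\frac CA|h|_-^2+C_A\|\zeta^2(L-\tau)h\|^2 .
\]
\end{lemma}

\begin{proof}
(a) Otherwise there are $A_n\to\infty$, $\tau_n$ and $h_n$ with
\[
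|h_n|_-=1,\qquad \|(\zeta_nh_n)'\|\le1/\varepsilon,\qquad
\|\zeta_n^2(L-\tau_n)h_n\|+|\Pi h_n|\to0 .
\]
Then $|h_n(x)|\le C_\varepsilon(1+|x|)^{1/2}e^{|x|/A_n}$. A subsequence converges
locally uniformly, and in $|\cdot|_-$, to a function $h$ with $|h|_-=1$,
$h'\in L^2$ and $\Pi h=0$. If $|\tau_n|\to\infty$ along a subsequence, then
$h=\lim\tau_n^{-1}Lh_n=0$ as a distribution, which is false. So we may assume
$\tau_n\to\tau$, and then $(L-\tau)h=0$. The condition $h'\in L^2$ excludes
growing and oscillating behavior at infinity. Hence $h$ is localized, or else
$\tau=\pm\mu_0$ and $h$ is bounded. By (A3), $h$ is an eigenfunction for $0$ or
$\pm\omega$. This contradicts $\Pi h=0$.

(b) Let $j=-h_1''+(\mu_0+\tau+a)h_1+bh_2$, which is the first component of
$-(L-\tau)h$. Multiplication by $\zeta^4\bar h_1$ gives
\[
\int\zeta^4\big(|h_1'|^2+(\mu_0+\tau+a)|h_1|^2+b\bar h_1h_2\big)
=\int\zeta^4\bar h_1j-\int(\zeta^4)'\bar h_1h_1' .
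\]
Put $n^2=\int\zeta^4(|h_1'|^2+|h_1|^2)$, and note that
$|(\zeta^4)'|=4\zeta^4/A$. The real part gives $n\lesssim|h|_-+\|\zeta^2j\|$. The
imaginary part gives $|\Im\int\zeta^4b\bar h_1h_2|\le4n^2/A+n\|\zeta^2j\|$.
Finally, since $1-\zeta^4\le4|x|/A$, removing the weight costs
$CA^{-1}|h|_-^2$.
\end{proof}

\subsection{A functional for the Sommerfeld condition}

Consider the real quadratic form
\[
S(v)=\int\Big(|v_x-ik\chi v|^2+\big(k^2(1-\chi^2)+a\big)|v|^2+b\Re v^2\Big)dx ,
\]
with polarization $S(v,v')$. For $v\in H^1$ it is a combination of energy, power
and virial:
\begin{equation}\label{e:S}
S(v)=(\cH v,v)+(k^2-\mu_0)\|v\|^2-2k\int\chi\Im(\bar vv_x)\,dx .
\end{equation}
The function $\sca{c\Phi}$ behaves like a multiple of $e^{ik|x|}$ at each end, so
$(\partial_x-ik\chi)\sca{c\Phi}=O(|c|\zeta^2)$. Also $1-\chi^2\le2\zeta^2$. Thus
$S(g)$ is finite although $g$ need not decay, and
\begin{equation}\label{e:Sout}
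|S(\sca{c\Phi},v)|\lesssim|c|\int\zeta^2(|v|+|v_x|)\,dx .
\end{equation}
Define $\mathcal S=S(g)-\int\tilde f(|\eta|^2)\,dx$. Then
\begin{equation}\label{e:Sbd}
|\mathcal S|\le C_Am^2,\qquad \mathcal S\ge-C|g|_-^2-C\delta^2m^2 .
\end{equation}

\begin{lemma}\label{l:S}
For large $A$,
\[
\dot{\mathcal S}\le-\frac{4k}A\|(\zeta g)_x\|^2+\frac CA|g|_-^2
-2(k^2-\mu_0)\Im\int bg^2\,dx+C_Ae_1Z .
\]
\end{lemma}

\begin{proof}
The differential of $\int\chi\Im(\bar vv_x)$ in a direction $v'$ is
$\Im\int\bar v'(2\chi v_x+\chi'v)$. For $v'=-i\cH v$ this equals
\[
2\int\chi'|v_x|^2+\frac12\int\chi''(|v|^2)_x-\int\chi\big(a'|v|^2+b'\Re v^2\big).
\]
Since $\chi'=2\zeta^2/A$, the first two terms add up to
$\frac4A\big(\|(\zeta v)_x\|^2-\frac1A|v(0)|^2\big)$. So for $v\in H^3$,
(\ref{e:S}) gives
\begin{equation}\label{e:Slin}
\begin{split}
2S(v,-i\cH v)={}&-\frac{8k}A\Big(\|(\zeta v)_x\|^2-\frac{|v(0)|^2}A\Big)
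+2k\int\chi\big(a'|v|^2+b'\Re v^2\big)\\
&-2(k^2-\mu_0)\Im\int bv^2 .
\end{split}
\end{equation}
This identity also holds for $v=g$. Indeed, multiply $g$ by a smooth cutoff at
distance $n$ and let $n\to\infty$; the terms in which the cutoff is
differentiated are $O(n^{-1/2})$ in $L^2$. By $|\chi|\le2|x|/A$ and
(\ref{e:wt}), the identity accounts for the first three terms in the lemma.

We now show that the other terms of (\ref{e:gt}), together with the derivative of
$\int\tilde f$, contribute at most $C_Ae_1Z$. For $S(g,r)$ this is immediate. For
$S(g,\sca{c_B\Phi})$ and $S(\sca{B^N\Phi},i(f-\nu)\eta)$ it follows from
(\ref{e:Sout}) and (\ref{e:wt}). In $S(\eta,i\nu\eta)$ only the term with $b$
survives, and it is $O(\delta|\eta|_-^2)$. What is left is
\[
2S(\eta,if\eta)-\frac d{dt}\int\tilde f
=2k\int\chi'\big(f|\eta|^2-\tilde f\big)-2(f\eta,R^0+r).
\]
Here we used (\ref{e:S}) and (\ref{e:eta}), and the two terms
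$2(\cH\eta,if\eta)$ have cancelled. The last term is $O(\delta Z^2)$. The first
is $O(\int\zeta^2|\eta|^4)$, and we bound it as in \cite{KMM}. With
$v=\zeta\eta$, integration by parts on each half-line gives
\[
\int\zeta^2|\eta|^4=\int\zeta^{-2}|v|^4\le2A\int\zeta^{-2}|v|^3|v_x|
\le2A\|\eta\|_{L^\infty}\Big(\int\zeta^2|\eta|^4\Big)^{1/2}\|v_x\| .
\]
Hence $\int\zeta^2|\eta|^4\le C_A\delta^2Z^2$.
\end{proof}

\subsection{Cutoff in time}

We use one more large parameter $\ell$. The parameters will be chosen in the
order $A$, $\ell$, $\delta$. By Gronwall's inequality the solution stays in
$\cU_{C_\ell\delta}$ on $[-\ell,t_1+\ell]$, and we rename $C_\ell\delta$ as
$\delta$. Let $\vartheta(t)$ equal $1$ on $[0,t_1]$, vanish outside
$[-\ell,t_1+\ell]$, and be linear on the two remaining intervals. Put
\[
\cN^2=\int\vartheta^2Z^2\,dt .
\]
We write $o_*$ for any quantity which, for every $\rho'>0$, is at most
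$\rho'\cN^2+C'm_0^2$ once $\delta$ is small enough. Here $C'$ and the threshold
for $\delta$ may depend on $\rho'$, $A$ and $\ell$, but not on $U$ or $t_1$. By
Young's inequality, $o_*^{\,s}(\cN^2+m_0^2)^{1-s}=o_*$ for $0<s\le1$.

By (\ref{e:lam}), $\dot z=(i\omega B+D,i\omega D)+O(\delta|z|+\delta\|\eta\|_-)$.
Therefore
\begin{gather*}
\frac d{dt}|D|^{2N}=O(\delta Z^2),\qquad
\frac d{dt}|z|^{2N}=O\big(|z|^{2N-1}|D|+\delta Z^2\big),\\
\frac d{dt}\big(|D|^{2N-2}\Re(\bar BD)\big)=|D|^{2N}+O(\delta Z^2).
\end{gather*}
On $[0,t_1]$ the first relation gives $\sup|D|^{2N}=o_*$, and the second gives
$\sup|z|^{2N}\lesssim\cN^2+m_0^2$. The third then gives
$\int_0^{t_1}|D|^{2N}=o_*$. Returning to the second with H\"older's inequality,
we obtain $\sup|z|^{2N}=o_*$.

Next let $\mathcal E=(\cH\eta,\eta)-\int\tilde f(|\eta|^2)$. The orthogonality in
(\ref{e:dec}) gives $|\Pi(\eta,\bar\eta)^T|\lesssim\delta|\eta|_-$. So by
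(\ref{e:coerc}), $\mathcal E$ is comparable to $\|\eta\|_{H^1}^2$. From
(\ref{e:eta}) and the equation for $z$,
\begin{equation}\label{e:en}
|\dot{\mathcal E}|\lesssim\big(|z|^N+\delta\|\eta\|_-\big)\|\eta\|_-,\qquad
\Big|\frac d{dt}|z|^N\Big|\lesssim|z|^N+\delta\|\eta\|_- .
\end{equation}
Consequently
\begin{equation}\label{e:mt}
m(t_1)^2\lesssim\cN^2+m_0^2 .
\end{equation}
Gronwall's inequality applied to (\ref{e:en}) gives $m\le C_\ell m_0$ on
$[-\ell,0]$, and $m\le C_\ell m(t_1)$ on $[t_1,t_1+\ell]$. On the latter interval
a second use of (\ref{e:en}) gives
\[
|z|^N\le C_\ell\big(|z(t_1)|^N+\delta m(t_1)\big),\qquad
\|\eta\|_{H^1}\le Cm(t_1)+C_\ell\big(|z(t_1)|^N+\delta m(t_1)\big).
\]
The square of the bracket is $o_*$. Collecting these bounds, we have
\begin{gather}
\sup_{[-\ell,0]}m^2=o_*,\qquad \sup_{[t_1,t_1+\ell]}m^2\le C\cN^2+o_*,\label{e:lay}\\
\int\vartheta^2(e_1^2+e_1Z)\,dt=o_*,\qquad
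\int\vartheta^2|z|^{2N}dt\le CY(t_1)+o_* .\label{e:small}
\end{gather}

\subsection{Proof of Theorem \ref{t:nf}}

Let $h(\tau,x)$ be the unitary Fourier transform in time of
$\vartheta\,(g,\bar g)^T$. Since $\Pi G=0$, we have $\Pi\Phi=0$, and so
$|\Pi(g,\bar g)^T|\lesssim\delta Z$. The cutoff adds the term $\dot\vartheta g$ to
(\ref{e:gt}). By (\ref{e:wt}), (\ref{e:lay}) and (\ref{e:small}),
\[
\int\big(\|\zeta^2(L-\tau)h\|^2+|\Pi h|^2\big)d\tau\le C_A\ell^{-1}\cN^2+o_* .
\]
Put $J_0=\int\vartheta^2|g|_-^2dt$ and $J_1=\int\vartheta^2\|(\zeta g)_x\|^2dt$.
Lemma \ref{l:stat}(a) and Plancherel's theorem give
\begin{equation}\label{e:J0}
J_0\le2\varepsilon^2J_1+C_{\varepsilon,A}\,\ell^{-1}\cN^2+o_* .
\end{equation}
Moreover $\int\vartheta^2g^2dt=\int h_1\bar h_2\,d\tau$, and
$h_1\bar h_2=h_1(\tau)h_1(-\tau)$ is even in $\tau$. So Lemma \ref{l:stat}(b)
gives
\[
\Big|\Im\iint\vartheta^2bg^2\,dx\,dt\Big|\le\frac CAJ_0+C_A\ell^{-1}\cN^2+o_* .
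\]

Now multiply the inequality of Lemma \ref{l:S} by $\vartheta^2$ and integrate by
parts in time. On $[t_1,t_1+\ell]$ we have $(\vartheta^2)_t=-2\vartheta/\ell$,
and $|g|_-^2\lesssim Zm$. Hence (\ref{e:Sbd}) and (\ref{e:lay}) yield
\[
\int(\vartheta^2)_t\,\mathcal S\,dt
\le\frac C\ell\int_{t_1}^{t_1+\ell}\vartheta Zm\,dt+o_*\le C\ell^{-1/2}\cN^2+o_* .
\]
We conclude that
\begin{equation}\label{e:J1}
J_1\le C_1J_0+C_A\ell^{-1/2}\cN^2+o_* ,
\end{equation}
with $C_1$ independent of $A$. Choose $\varepsilon$ with
$4\varepsilon^2C_1\le1$, and then fix $A$ large enough for both lemmas. By
(\ref{e:J0}) and (\ref{e:J1}), $J_0+J_1\le C\ell^{-1/2}\cN^2+o_*$. With
(\ref{e:wt}) and (\ref{e:small}) this becomes
\[
\int_0^{t_1}e^2dt\le C\ell^{-1/2}\cN^2+o_*,\qquad
\cN^2\le C\ell^{-1/2}\cN^2+CY(t_1)+o_* .
\]
Take $\rho'=\ell^{-1/2}$ in the definition of $o_*$. For large $\ell$ the second
inequality gives $\cN^2\le CY(t_1)+C_\ell m_0^2$. The first then gives the first
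half of (\ref{e:main}), once $\ell$ is large in terms of $\rho$. The second half
follows from (\ref{e:mt}) with one fixed $\ell$. \qed

\section{Solution behaviors near the bifurcation}\label{s:dyn}

\subsection{Instability and absence of recurrence}

The Hamiltonian part of (\ref{e:NF}) conserves $w=\Im(\bar BD)$. By
(\ref{e:rem}), the full system satisfies
\begin{equation}\label{e:w}
\dot w=\Gamma|B|^{2N}+O\big(|B|^Ne+e^2\big).
\end{equation}
Suppose $\Gamma\ne0$, and put $I=w/\Gamma$. We fix a small $\rho$ in Theorem
\ref{t:nf} and a corresponding small radius $\delta_0$. As long as $U$ stays in
$\cU_{\delta_0}$, we then have
\begin{equation}\label{e:I}
|I(t)-I(0)-Y(t)|\le\tfrac12Y(t)+C_2m_0^2 .
\end{equation}
The \emph{lifetime} $t_*\in(0,\infty]$ is the first time at which $U$ leaves
$\cU_{\delta_0}$. Write $\varsigma=|p(0)-p_0|^{1/2}$.

\begin{lemma}\label{l:exit}
Suppose that at some $t_1<t_*$ we have $I(0)+\frac14Y(t_1)>2C_2m_0^2$. Let
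$\cI(t)=I(0)+\frac12Y(t)$. Then
\[
t_*-t_1\lesssim\cI(t_1)^{1-N}\big(\varsigma+\cI(t_1)^{1/3}\big)^N .
\]
\end{lemma}

\begin{proof}
For $t_1\le t<t_*$ we have $Y+m_0^2\lesssim\cI$, and $\cI\le2I$ by (\ref{e:I}).
Hence $\int_0^te^2+|p(t)-p(0)|\lesssim\cI(t)$. Fix such a $t$, and define a local
frequency and amplitude by
\[
\Lambda=\varsigma+|B(t)|+|D(t)|^{1/2},\qquad \sa=|B(t)|+|D(t)|/\Lambda .
\]
Then $\sa\le\Lambda\lesssim\delta_0^{1/2}$, $\Lambda\lesssim\varsigma+\sa$ and
$\cI\lesssim|w|\le\sa^2\Lambda$. It follows that
\begin{equation}\label{e:aL}
\Lambda\gtrsim\varsigma+\cI^{1/3},\qquad \sa^2\gtrsim\cI/(\varsigma+\cI^{1/3}).
\end{equation}

Consider the window $[t,t+c/\Lambda]$, with $c$ a small constant. Suppose it ends
before $t_*$ and $\cI$ at most doubles on it. Then $|p-p_0|\lesssim\Lambda^2$ and
$\int e^2\lesssim\sa^2\Lambda$ on the window. Multiply $B$ and $D$ by
$\exp(-i\int(\omega+\partial_wQ)\,dt)$. The normal form becomes
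\[
\dot B=D+O(|r_1|),\qquad \dot D=O\big((|p-p_0|+|z|^2)|B|+|r_2|\big).
\]
While $|B|\le3\sa$ and $|D|\le3\sa\Lambda$, (\ref{e:rem}) gives
$\int(|r_1|+|r_2|)\lesssim c^{1/2}\sa^2+\sa^2\Lambda$. So these two bounds
persist, and for $0\le s\le c/\Lambda$
\[
D(t+s)=D(t)+O\big((c^{1/2}+\sa)\sa\Lambda\big),\qquad
B(t+s)=B(t)+sD(t)+O(c^{3/2}\sa+\sa^2).
\]
The affine function $B(t)+sD(t)$ has $L^{2N}$ mean $\gtrsim c\,\sa$ on the window.
Choosing first $c$ and then $\delta_0$ small, we find that the mean of $|B|^{2N}$
over the window is $\gtrsim\sa^{2N}$.

Cover the period during which $n\le\cI\le2n$ by consecutive windows. By
(\ref{e:aL}), the windows contained in this period have total length
$\lesssim n^{1-N}(\varsigma+n^{1/3})^N$. There is at most one other window. Its
length is $\lesssim n^{-1/3}$, which obeys the same bound because $n\le1$ and
$N\ge2$. Summing over $n=2^j\cI(t_1)$, $j\ge0$, gives the lemma.
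\end{proof}

\begin{theorem}\label{t:inst}
Assume (A1)--(A3) and $\Gamma\ne0$.
\begin{enumerate}
\item[(i)] If $t_*=\infty$, then $e^{-i\theta(t)}U(t)$ converges locally
uniformly to a soliton $u_{\mu_+}$ as $t\to\infty$. In particular, a solution
which stays in $\cU_{\delta_0}$ and is recurrent up to a phase is a soliton.
\item[(ii)] If $I(0)>2C_2m_0^2$, then
$t_*\lesssim I(0)^{1-N}\big(|p(0)-p_0|^{1/2}+I(0)^{1/3}\big)^N$.
\item[(iii)] All solitons $u_\mu$ with $\mu$ in a neighborhood of $\mu_0$ are
orbitally unstable in $H^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $I$ is bounded, (\ref{e:I}) gives $Y(\infty)<\infty$. By Theorem
\ref{t:nf}, the functions $|z|^{2N}$, $|\eta|_-^2$ and $\dot p$ are integrable.
The first two have bounded derivatives, so they tend to zero, and $p$ has a
limit. As $\eta$ is bounded in $H^1$, it tends to zero locally uniformly.

(ii) This is Lemma \ref{l:exit} with $t_1=0$.

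(iii) Take $U(0)=W(p,z)$ with $p=P(u_\mu)$ and $z=\epsilon(1,i\sgn\Gamma)$. Then
$I(0)=\epsilon^2/|\Gamma|$ and $m_0^2=O(\epsilon^{2N})$. So (ii) applies for all
small $\epsilon$, while $U(0)\to u_\mu$ as $\epsilon\to0$.
\end{proof}

\subsection{The time scale $\epsilon^{-1}$, and the lifetime for $N=2$}

We now consider a family of solutions whose initial coordinates satisfy, as
$\epsilon\to0$,
\begin{equation}\label{e:data}
\frac{B(0)}\epsilon\to\cB_0,\qquad \frac{D(0)}{\epsilon^2}\to\cD_0,\qquad
\frac{p(0)-p_0}{\epsilon^2}\to p_1,\qquad \|\eta(0)\|_{H^1}=o(\epsilon^{3/2}).
\end{equation}
This includes all data $U(0)=u_0+\epsilon\sca{\cB_0\psi}+\epsilon^2v$ with a
fixed $v\in H^1$. Set
\[
\widehat\beta=\beta'(p_0)p_1,\qquad
\widehat\gamma=\gamma-i\Gamma\quad(N=2),\qquad \widehat\gamma=\gamma\quad(N\ge3).
\]
Let $\cB$ solve (\ref{e:Yang}) with $(\cB,\cB_T)=(\cB_0,\cD_0)$ at $T=0$, and let
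$[0,T_0)$ be its maximal interval of existence.

\begin{theorem}\label{t:two}
Assume (A1)--(A3) and (\ref{e:data}).
\begin{enumerate}
\item[(i)] For every $N\ge2$ and $T_1<T_0$,
\[
\sup_{0\le t\le T_1/\epsilon}\big\|e^{-i\theta(t)}U(t)-u_0
-\epsilon\sca{\cB(\epsilon t)e^{i\omega t}\psi}\big\|_{H^1}=o(\epsilon).
\]
\item[(ii)] If $N=2$ and $\Gamma\ne0$, then $\epsilon t_*\to T_0$. The limit is
finite whenever $\Gamma\Im(\bar\cB_0\cD_0)\ge0$ and $(\cB_0,\cD_0)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $C_0$, and consider any interval starting at $t=0$ on which
\begin{equation}\label{e:boot}
t\le C_0\epsilon^{3-2N},\qquad |B|\le C_0\epsilon,\qquad |D|\le C_0\epsilon^2 .
\end{equation}
There $Y=O(\epsilon^3)$, and $m_0^2=o(\epsilon^3)$. Theorem \ref{t:nf} gives
$\|\eta\|_{H^1}^2+|p-p(0)|=O(\epsilon^3)$. So $U$ remains within $O(\epsilon)$ of
the orbit of $u_0$, and the theorem applies with arbitrarily small $\rho$. Thus
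\begin{equation}\label{e:eo}
\int e^2\,dt=o(\epsilon^3).
\end{equation}
On any subinterval of length $O(\epsilon^{-1})$ we then have
$\int|r_1|=o(\epsilon)$ and $\int|r_2|=o(\epsilon^2)$. By (\ref{e:K}) and
Gronwall's inequality, $e^{-i\omega t}(B/\epsilon,D/\epsilon^2)$ stays within
$o(1)$ of the solution $(\cB,\cB_T)$ of (\ref{e:Yang}) that has the same value at
the start of the subinterval. This holds uniformly over subintervals. Taking
$C_0$ larger than $T_1$ and than the bounds for $(\cB,\cB_T)$ on $[0,T_1]$, we
obtain (i) by continuity.

For (ii), part (i) gives $\liminf\epsilon t_*\ge T_0$. If $T_0<\infty$, then
$\int_0^{T_0}|\cB|^4=\infty$, since otherwise $\cB_{TT}$ would be integrable up to
$T_0$. For $T_1$ close to $T_0$, Lemma \ref{l:exit} therefore applies at
$t_1=T_1/\epsilon$. Here $\cI(t_1)/\epsilon^3$ tends to a limit $n$, and
$n\to\infty$ as $T_1\to T_0$. Hence
\[
\limsup\epsilon t_*\le T_1+Cn^{-1}\big(|p_1|^{1/2}+n^{1/3}\big)^2\longrightarrow T_0 .
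\]
If $\Gamma\Im(\bar\cB_0\cD_0)\ge0$ and $\cB\not\equiv0$, the lemma applies for
every $T_1\in(0,T_0)$. Then $\epsilon t_*$ is bounded, so $T_0<\infty$.
\end{proof}

For the cubic equation, $W+\sca{B^N\Phi}$ in the scaling (\ref{e:data})
reproduces the expansion of \cite{Y} through order $\epsilon^2$, and the
projections (\ref{e:mod}) are the solvability conditions imposed there at order
$\epsilon^3$. The limit equation is thus the reduced normal form of \cite{Y}.

\subsection{The time scale $\epsilon^{3-2N}$, and the lifetime for $N\ge3$}

Let $N\ge3$ and $\gamma>0$. Eq.~(\ref{e:Yang}) now has the two invariants
\begin{equation}\label{e:inv}
\sw=\Im(\bar\cB\cB_T),\qquad
\sE=\tfrac12|\cB_T|^2-\tfrac12\widehat\beta|\cB|^2+\tfrac14\gamma|\cB|^4 .
\end{equation}
The intensity $y=|\cB|^2$ satisfies $y_T^2=4\mathcal P(y)$ and
$y_{TT}=2\mathcal P'(y)$, where
\[
\mathcal P(y)=-\tfrac\gamma2y^3+\widehat\beta y^2+2\sE y-\sw^2
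=\tfrac\gamma2(y_1-y)(y-y_2)(y-y_3),\qquad y_1\ge y_2\ge0\ge y_3 .
\]
If $(\sw,\sE)\ne(0,0)$, then $y_3<y_2$, and $y$ oscillates periodically between
$y_2$ and $y_1$. The time average of $y^n$ is
\[
M_n(\sw,\sE)=\int_0^\pi\frac{y^n\,d\varphi}{\sqrt{y-y_3}}\bigg/
\int_0^\pi\frac{d\varphi}{\sqrt{y-y_3}},\qquad
y=\frac{y_1+y_2}2+\frac{y_1-y_2}2\cos\varphi .
\]
Radiation makes the invariants drift. We shall see that, in the time
$\tau=\epsilon^{2N-3}t$, they obey
\begin{equation}\label{e:avg}
\frac{d\sw}{d\tau}=\Gamma M_N(\sw,\sE),\qquad
\frac{d\sE}{d\tau}=\Gamma\,\sw\,M_{N-1}(\sw,\sE).
\end{equation}

\begin{theorem}\label{t:high}
Assume (A1)--(A3) and (\ref{e:data}), with $N\ge3$, $\gamma>0$ and $\Gamma\ne0$.
Suppose the invariants of $(\cB_0,\cD_0)$ satisfy $\Gamma\sw_0\ge0$ and
$(\sw_0,\sE_0)\ne(0,0)$. Then the solution of (\ref{e:avg}) with these initial
values blows up at a finite time $\tau_*$, and
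\[
\epsilon^{2N-3}t_*\to\tau_*\qquad(\epsilon\to0).
\]
The invariants (\ref{e:inv}), evaluated at $(B/\epsilon,D/\epsilon^2)$, converge
to this solution locally uniformly for $0\le\tau<\tau_*$. In particular
$y_2-o(1)\le|B|^2/\epsilon^2\le y_1+o(1)$. For all such data, as $\tau\to\tau_*$,
\begin{equation}\label{e:univ}
\sqrt{y_1}\sim\sqrt{y_2}\sim
\Big[\frac{(2N-3)|\Gamma|}{3\sqrt\gamma}\,(\tau_*-\tau)\Big]^{-1/(2N-3)} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{The averaged system.} Away from the origin $y_3$ is a simple root, so
$y_3$, $y_1+y_2$ and $(y_1-y_2)^2$ are analytic in $(\sw,\sE)$. The averages
$M_N$ and $M_{N-1}$ are even in $y_1-y_2$, so they are analytic too. This includes
the curve $y_1=y_2$, which bounds the range of (\ref{e:inv}). On that curve
$d\sE/d\sw=\sw/y_1$, so it is invariant. Thus (\ref{e:avg}) has a unique solution
in the range of (\ref{e:inv}). Along it $\Gamma\sw$ increases strictly, and the
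origin is never reached.

After any positive time, $|\sw|$ is bounded below. The relations
\begin{equation}\label{e:roots}
y_1+y_2+y_3=2\widehat\beta/\gamma,\qquad \sw^2=\tfrac\gamma2y_1y_2|y_3|
\end{equation}
then show that $|y_3|$ is comparable to $y_1$, and that
$y_1\gtrsim|\sw|^{2/3}$. Hence $M_n$ is comparable to $y_1^n$ for $n=N-1,N$.
Therefore $d|\sw|/d\tau\gtrsim|\sw|^{2N/3}$ and
$0\le d\sE/d|\sw|\lesssim|\sw|^{1/3}$. So the solution exists up to a finite time
$\tau_*$, at which $|\sw|\to\infty$.

\emph{The growth law.} Suppose $y_1>y_2$. Introduce the radial action and the
period,
\[
J=\int_{y_2}^{y_1}\frac{\sqrt{\mathcal P}}y\,dy,\qquad
\Theta=\int_{y_2}^{y_1}\frac{dy}{\sqrt{\mathcal P}} .
\]
For $\tau>0$ we have $\partial_\sE J=\Theta$ and
$\partial_\sw J=-\sw\Theta M_{-1}$. Thus
\[
\frac{dJ}{d\tau}=\Gamma\sw\,\Theta\,(M_{N-1}-M_{-1}M_N)\le0
\]
by Chebyshev's integral inequality, since $y^N$ increases with $y$ and $y^{-1}$
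decreases. On the other hand $J\gtrsim(y_1-y_2)^2y_1^{-1/2}$, and $y_1\to\infty$.
So $y_2/y_1\to1$, which is also true on the curve $y_1=y_2$. By (\ref{e:roots}),
$\sw^2\sim\gamma y_1^3$ and $d|\sw|/d\tau\sim|\Gamma|(\sw^2/\gamma)^{N/3}$.
Integration gives (\ref{e:univ}).

\emph{Convergence.} Fix $\tau_1<\tau_*$, and let $(\sw_\epsilon,\sE_\epsilon)$ be
the invariants evaluated at $(B/\epsilon,D/\epsilon^2)$. We work until
$\tau=\tau_1$, or until this pair leaves a small compact neighborhood of the
averaged trajectory that avoids the origin. Because $\gamma>0$, (\ref{e:boot})
holds for some $C_0$, and hence so does (\ref{e:eo}).

The function $E=K-(\omega+\omega_1(p))w$ is conserved by the Hamiltonian part of
(\ref{e:NF}), and $E=\epsilon^4(\sE_\epsilon+o(1))$. By (\ref{e:K}),
\[
2\partial_{\bar D}E=D+O(\epsilon^3),\qquad \partial_{\bar B}E=O(\epsilon^3),\qquad
\partial_pE=O(\epsilon^2).
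\]
Therefore
\[
\dot E=\Gamma w|B|^{2N-2}+O\big(\epsilon^{2N+2}+\epsilon^{N+1}e+\epsilon^2e^2\big).
\]
By (\ref{e:eo}) and the Cauchy--Schwarz inequality, over a time
$O(\epsilon^{3-2N})$ this error integrates to $o(\epsilon^4)$. Likewise the error
in (\ref{e:w}) integrates to $o(\epsilon^3)$.

Divide the time interval into pieces of length $T_1/\epsilon$, with $T_1$ large.
Since $N\ge3$, they have length $o(1)$ in $\tau$. On each piece $|B|/\epsilon$
follows a solution of (\ref{e:Yang}), as shown in the proof of Theorem
\ref{t:two}, and the periods of the intensity are bounded. So the mean of
$|B/\epsilon|^{2n}$ over a piece is
$M_n(\sw_\epsilon,\sE_\epsilon)+O(1/T_1)+o(1)$. Hence
$(\sw_\epsilon,\sE_\epsilon)$ satisfies the integral form of (\ref{e:avg}) with
error $O(1/T_1)+o(1)$. As $T_1$ is arbitrary, Gronwall's inequality gives
convergence on all of $[0,\tau_1]$.

In particular $\liminf\epsilon^{2N-3}t_*\ge\tau_*$. Finally apply Lemma
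\ref{l:exit} at $t_1=\epsilon^{3-2N}\tau_1$. There $\cI(t_1)/\epsilon^3$ tends to
$n=(\sw(\tau_1)+\sw_0)/(2\Gamma)$, and we obtain
\[
\limsup\epsilon^{2N-3}t_*\le\tau_1+Cn^{1-N}\big(|p_1|^{1/2}+n^{1/3}\big)^N .
\]
The right side tends to $\tau_*$ as $\tau_1\to\tau_*$.
\end{proof}

For instance, take $\widehat\beta=0$ and
$\cD_0=i\sgn(\Gamma)\sqrt\gamma\,|\cB_0|\cB_0\ne0$. Then $y_1=y_2$ for all
$\tau$, the law (\ref{e:univ}) is exact, and
\[
t_*\sim\frac{3\sqrt\gamma}{(2N-3)\,|\Gamma|}\;|\epsilon\cB_0|^{-(2N-3)} .
\]

\section{Examples}

In this section we show that the assumptions can be met at every order.

\begin{proposition}
For each $N\ge2$ there is an equation (\ref{e:NLS}) with a soliton that satisfies
(A1)--(A3), $\gamma>0$ and $\Gamma\ne0$. Moreover, whenever (A1)--(A3) hold, an
arbitrarily small localized change of $F$ which preserves $u_0$ and $L$ makes
$\Gamma\ne0$.
\end{proposition}

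\begin{proof}
\emph{The spectrum.} As in \cite{G1}, we use three almost equally spaced linear
levels. Let $\mu_0=1$ and $1/N<\omega_*<1/(N-1)$. Start from a smooth, compactly
supported potential which is nonnegative and not zero. It has no eigenvalue and
no threshold resonance. A Darboux transformation \cite{DT} inserts one prescribed
eigenvalue below the spectrum, and preserves localization and the absence of a
resonance. Three of them give localized potentials $V_d$, smooth in a small
parameter $d$, such that $L_-=-\partial_{xx}+1+V_d$ has no threshold resonance
and has exactly the eigenvalues $-\omega_*$, $0$ and $\omega_*+d$. Denote the
normalized eigenfunctions by $v_-$, $u_0$ and $v_+$.

Choose a real $q\in C_c^\infty$ with $\int qu_0^4\ne0$ and
$\int qu_0^2v_-v_+\ne0$ at $d=0$. Set $F=-V_d+\varepsilon q(x)(s-u_0^2)$, with
$\varepsilon>0$ small. Then $u_0$ is a soliton, and
\[
L=-\sigma_3L_-+\varepsilon qu_0^2\begin{bmatrix}1&1\\-1&-1\end{bmatrix},\qquad
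L_+=L_--2\varepsilon qu_0^2 .
\]
On the support of $q$, the Green's function of $L_-$ is uniformly bounded for
spectral parameters away from the three eigenvalues, up to and including the
continuous spectrum and its threshold. A Neumann series therefore excludes
threshold resonances of $L$, and eigenvalues outside small discs around $0$ and
$\pm\omega_*$. Each disc carries total multiplicity two.

The operator $L_+$ has one small eigenvalue,
$-2\varepsilon\int qu_0^4+O(\varepsilon^2)$, with eigenfunction close to $u_0$.
So $L_+$ is invertible, and $dP/d\mu=-(u_0,L_+^{-1}u_0)\ne0$. This is (A1), and
the generalized kernel fills the disc around $0$.

On the spectral subspace near $\omega_*$, choose a real $\sigma_3$-orthonormal
basis continuing $(v_-,0)^T$ and $(0,v_+)^T$. In this basis $L$ has the matrix
\[
\begin{bmatrix}l_1&l_3\\-l_3&l_2\end{bmatrix},\qquad l_2-l_1=d+O(\varepsilon),\qquad
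l_3=\varepsilon\int qu_0^2v_-v_+\,dx+O(\varepsilon^2).
\]
By the intermediate value theorem there is $d=O(\varepsilon)$ with
$l_2-l_1=2l_3\ne0$. The matrix is then similar to a Jordan block, and (A2) and
(A3) hold.

\emph{The coefficients.} For $n\ge2$ and real $q_n\in C_c^\infty$, adding
$q_n(x)(s-u_0^2)^n$ to $F$ changes neither $u_0$ nor $L$. We note that, if $h\ne0$
solves $(L-\tau)h=0$ with $\tau\ne0$, then $h_1+h_2$ vanishes on no interval,
because $\tau(h_1-h_2)=-L_+(h_1+h_2)$.

For $n=3$ the addition changes $H$ by $-\frac18\int q_3(|U|^2-u_0^2)^4$. On the
level $p=p_0$, and up to third order in $z$, it can move $W$ only by a cubic term
in $X_c$. Since $X_c$ is orthogonal to $X_d$ for both $\Omega$ and $\cH$, this
motion does not affect the quartic normal form. Reading off the coefficient of
$|B|^4$, we see that $\gamma$ changes by
\[
\frac3\varkappa\int q_3u_0^4(\psi_1+\psi_2)^4dx .
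\]
So we can make $\gamma>0$.

For $n=N$ the addition changes $G_N$ by
$q_Nu_0^{N+1}(\psi_1+\psi_2)^N(1,-1)^T$. Let $h$ be a nonzero bounded real
solution of $(L-N\omega)h=0$. It exists because three of the four independent
solutions are bounded at each end. If the amplitudes $R_\pm$ were unchanged, the
change in $\Psi_N$ would be localized, and so
\[
\int q_Nu_0^{N+1}(\psi_1+\psi_2)^N(h_1+h_2)\,dx=0 .
\]
We choose $q_N$ for which this fails. The amplitudes are affine in $q_N$, so all
small nonzero multiples of $q_N$ give $\Gamma\ne0$. By continuity they also keep
$\gamma$ positive.
\end{proof}

\section{Summary and discussion}

We have obtained a normal form for Hamiltonian-Hopf bifurcations of solitons
which includes the first radiating harmonic, whatever its order, and have proved
it for all finite-energy solutions that remain near the soliton. Radiation drives
the quantity $w$ in one direction. When $\Gamma\ne0$, this excludes recurrent
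motion and destabilizes the solitons on both sides of the bifurcation. For $N=2$
the lifetime is given by the collapse time of (\ref{e:Yang}). For $N\ge3$ and
$\gamma>0$ it is given by the blow-up time of (\ref{e:avg}), and the beating of
the envelope becomes negligible relative to its size as the oscillation grows.

The two double-well examples in \cite{Y} have, according to the values reported
there, $N=2$ with $\Im\widehat\gamma\ne0$, and $N=3$ with $\widehat\gamma>0$.
They belong to the regimes of Theorems \ref{t:two} and \ref{t:high}. We have not
verified (A3) for those potentials, nor $\Gamma\ne0$ for the second.

Some cases remain outside the analysis. Additional internal modes, and a harmonic
lying exactly at the edge of the continuous spectrum, are excluded by
(A2)--(A3). For $N\ge3$ and $\gamma\le0$, Theorems \ref{t:nf}, \ref{t:inst} and
\ref{t:two}(i) apply, but we have not determined the exact asymptotic lifetime.
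Finally, the results end when the solution leaves $\cU_{\delta_0}$; its later
fate depends on the global structure of the equation.

\end{document}
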